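\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\obs}{{\rm obs}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}

\title{A linear lower bound on the obstacle number of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em obstacle number} of a graph is the least number of connected obstacles that must be put in the plane so that, for a suitable placement of the vertices, two vertices see each other exactly when they are adjacent. We prove that there are graphs on $n$ vertices with obstacle number at least $(2-o(1))n$. The best previous bound was $\Omega(n/\log\log n)$. We also show that for $1\le h<n$ there are $2^{\Theta(hn+n\log n)}$ graphs on $n$ vertices with obstacle number at most $h$, and that at least $(4-o(1))n$ points are needed to block all segments spanned by $n$ points in general position.
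\end{abstract}

\section{Introduction}

Let $P$ be a finite planar point set in {\em general position}, meaning that it has no collinear triple. An {\em obstacle} is a compact connected polygonal region that avoids $P$. Given some obstacles, join two points of $P$ by an edge whenever the segment between them misses all the obstacles. If the graph obtained is isomorphic to $G$, then the points and the obstacles form an {\em obstacle representation} of $G$. The {\em obstacle number} $\obs(G)$ is the least number of obstacles in such a representation.

This parameter was defined by Alpert, Koch, and Laison \cite{AKL}, who showed that it is unbounded. Mukkamala, Pach, and P\'alv\"olgyi \cite{MPP} proved that at most $2^{O(hn\log^2n)}$ graphs on $n$ vertices have obstacle number at most $h$, and that some $n$-vertex graphs need $\Omega(n/\log n)$ obstacles. Dujmovi\'c and Morin \cite{DM} raised the second bound to $\Omega(n/(\log\log n)^2)$. The strongest estimates so far, $2^{O(hn\log n)}$ and $\Omega(n/\log\log n)$, are due to Balko, Chaplick, Ganian, Gupta, Hoffmann, Valtr, and Wolff \cite{B+}. For {\em convex} obstacles, the same authors obtained $2^{O(hn+n\log n)}$ and $\Omega(n)$. In the opposite direction, Balko, Cibulka, and Valtr \cite{BCV} showed that $n\lceil\log n\rceil-n+1$ obstacles always suffice, and that $n-1$ suffice for bipartite graphs. (Throughout, $\log$ has base 2.)

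Our first result settles the counting problem for arbitrary obstacles, up to the constant in the exponent.

\begin{theorem}\label{enumeration}
For all positive integers $h$ and $n$, the number of graphs on $n$ labeled vertices with obstacle number at most $h$ is at most
$$2^{O(hn+n\log n)}.$$
\end{theorem}

This is best possible for every $1\le h<n$, since lower bounds of $2^{\Omega(hn)}$ and $2^{\Omega(n\log n)}$ were given in \cite{BCV}. Comparing with the number $2^{\binom n2}$ of all graphs, we see at once that some graphs have obstacle number $\Omega(n)$. A different argument gives an explicit constant. Let $G(n,p)$ be the random graph in which each pair is an edge with probability $p$, independently.

\begin{theorem}\label{main}
For any fixed $0<p<1$ and $\varepsilon>0$, the probability that $\obs(G(n,p))\ge(2p-\varepsilon)n$ tends to $1$ as $n\to\infty$. In particular, there are graphs $G$ on $n$ vertices with
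$$\obs(G)\ge(2-o(1))n.$$
\end{theorem}

Thus the obstacle number can exceed the number of vertices. This answers a question of Alpert et al.\ that was left open in \cite{MPP}. Taking $p=1/2$, we also see that almost all graphs need $(1-o(1))n$ obstacles. We do not determine the order of magnitude of the largest obstacle number: a logarithmic factor still separates Theorem~\ref{main} from the upper bound in \cite{BCV}.

The method also applies to a related problem, in which the obstacles are {\em points}. Let $b(n)$ be the least $b$ for which there are a set $P$ of $n$ points in general position and $b$ further points that meet every segment spanned by $P$. It is conjectured that $b(n)/n\to\infty$; see \cite{M09}, \cite{PW}. Pach \cite{P03} showed that $b(n)\le n2^{O(\sqrt{\log n})}$. Dumitrescu, Pach, and T\'oth \cite{DPT} proved that $b(n)\ge(25/8-o(1))n$, and Sober\'on \cite{S} recently replaced $25/8$ by $41/13$.

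\begin{theorem}\label{blocking}
We have $b(n)\ge(4-o(1))n$.
\end{theorem}

Sections 2, 3, and 4 contain the proofs of the three theorems, in this order.

\section{Proof of Theorem \ref{enumeration}}

As in \cite{MPP}, we describe the graph by a short code. We write $x(u)$ for the $x$-coordinate of $u$. After a rotation, we can always assume that the points of $P$ have distinct $x$-coordinates.

The {\em type} of a labeled $n$-point set $P$ consists of the left-to-right order of its points, the orientations of its triples, and the combinatorial structure of the arrangement of the lines spanned by $P$. This is essentially the super-order type of \cite{DM}. It is determined by the signs of $O(n^6)$ polynomials of bounded degree in the $2n$ coordinates. By the following result, there are only $2^{O(n\log n)}$ types.

\medskip
\noindent{\bf Theorem A.} [Warren, Pollack--Roy; see \cite[Theorem 6.2.1]{M02}] {\em For $M\ge N\ge2$, any $M$ real polynomials of degree at most $D$ in $N$ variables have at most $(50DM/N)^N$ sign patterns.}
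\medskip

We need two simple lemmas. The first one plays the role that the estimate for a single convex obstacle has in \cite{B+}.

\begin{lemma}\label{staircase}
Fix a type and two disjoint sets of labels $L$ and $R$. Let $P$ have this type, and let $A$ be a subset of a strip $\alpha\le x\le\beta$, $\alpha<\beta$, such that $L$ lies in $x\le\alpha$ and $R$ lies in $x\ge\beta$. Then there are at most $\binom{|L|+|R|}{|L|}$ possibilities for the set of pairs $(u,v)\in L\times R$ such that the line $uv$ passes above every point of $A$.
\end{lemma}

\begin{proof}
For a line $\ell$ joining a point of $L$ to a point of $R$, let $i(\ell)$ and $j(\ell)$ be the numbers of points of $L$ and of $R$ strictly below $\ell$. These numbers depend only on the type. Suppose that another such line $\ell'$ is strictly below $\ell$ somewhere in the strip. Then it is strictly below $\ell$ throughout $x\le\alpha$ or throughout $x\ge\beta$. As $\ell'$ contains a point of $L$ and a point of $R$, we get $i(\ell')<i(\ell)$ or $j(\ell')<j(\ell)$.

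Hence, if $\ell$ passes above $A$, so does every $\ell'$ with $i(\ell')\ge i(\ell)$ and $j(\ell')\ge j(\ell)$. The set in question is therefore specified by an upward closed subset of an $|L|\times|R|$ grid, and there are $\binom{|L|+|R|}{|L|}$ such subsets.
\end{proof}

\begin{lemma}\label{tree}
Let $T$ be a tree of maximum degree at most $4$ with $k\ge1$ marked nodes. Its nodes can be partitioned into at most $10k$ subtrees so that each marked node is a subtree by itself, and each subtree with more than one node is joined to the rest of $T$ by at most two edges.
\end{lemma}

\begin{proof}
Let $T_0$ be the smallest subtree containing the marked nodes. Let $M$ consist of the marked nodes and the nodes of degree at least 3 in $T_0$, so that $|M|\le2k$. Take the nodes of $M$ and the at most $8k$ components of $T-M$. A component adjacent to three nodes of $M$ would contain a node of degree at least 3 in $T_0$, which is impossible.
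\end{proof}

The decomposition below is modeled on the corridors and hourglasses used for computing shortest paths; see Guibas and Hershberger \cite{GH} and Kapoor, Maheshwari, and Mitchell \cite{KMM}. The main difficulty is that a vertex appears on $\log n$ levels of the decomposition, while we can afford only $O(\log n)$ bits for it altogether.

\begin{proof}[Proof of Theorem \ref{enumeration}]
We may assume that $h<n$. Take a representation of $G$ on a point set $P$ with at most $h$ obstacles. Merging obstacles that intersect, we can make them disjoint. Let $\Omega$ be the interior of a large triangle containing everything, with the obstacles removed. We can assume that the corners of $\Omega$ and the points of $P$ all have distinct $x$-coordinates.

\medskip
\noindent{\em Cells and regions.} Draw all maximal open vertical segments of $\Omega$ that start at a corner. Add further maximal vertical segments, at new $x$-coordinates, until no two points of $P$ lie in the same piece. We call these segments {\em doors}. They cut $\Omega$ into open trapezoids and triangles, called {\em cells}. Each cell has at most four doors and contains at most one point of $P$.

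Let $\Gamma$ be the graph whose nodes are the cells and whose edges are the doors, directed from left to right. Draw $\Gamma$ in $\Omega$ without crossings, with each edge passing through its own door only. Every bounded face of $\Gamma$ contains an endpoint of a door, and hence an obstacle. So there are at most $h$ bounded faces, and by Euler's formula, a spanning forest of $\Gamma$ omits at most $h$ edges.

We now define a hierarchy of subtrees of this forest, called {\em regions}. The {\em doors of a region} are the edges of $\Gamma$ that are incident to it but do not belong to it. For a region $X$, let $P_X$ be the set of points of $P$ in its cells, and let $m_X=|P_X|$. The root of the hierarchy is $\Gamma$ itself, with $P_\Gamma=P$ and $m_\Gamma=n$.

Mark the ends of the omitted edges, and apply Lemma~\ref{tree} to each tree of the forest that has a marked node. This gives at most $20h$ regions, each with at most four doors. The other trees have no doors, and we keep those that contain a point of $P$ as further regions. All these regions are the children of the root.

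Next, let $X$ be a region with $m_X\ge2$. Mark the cells of $X$ incident to its doors, and also a cell whose removal leaves parts with at most $m_X/2$ points each. Lemma~\ref{tree} splits $X$ into at most 50 children, each having at most four doors and at most $m_X/2$ points. Continue in this way as long as possible. Every region that is split has at least two children containing points, so there are $O(n)$ regions. Each point lies in at most $\log n+1$ of them, whence
\begin{equation}\label{total}
\sum_Xm_X=O(n\log n).
\end{equation}
We write $X^+$ for the parent of $X$.

\medskip
\noindent{\em Channels.} Let each of $a$ and $b$ be a door or a point of $P$, with $x(a)<x(b)$. A {\em channel} from $a$ to $b$ is a directed path of cells such that $a$ is a left door of the first cell or a point in it, and $b$ is a right door of the last cell or a point in it. Its {\em floor} is the union of the closed lower sides of its cells, clipped to the strip $x(a)\le x\le x(b)$, together with the lower endpoints of those among $a,b$ that are doors. Its {\em ceiling} is defined symmetrically. A line {\em clears} the channel if it passes above every point of the floor and below every point of the ceiling. A line clears a concatenation of channels if and only if it clears each of them. Within a region, there is at most one channel with given ends.

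Two points $u,v\in P$ with $x(u)<x(v)$ are adjacent in $G$ if and only if the line $uv$ clears some channel from $u$ to $v$. Consider the lowest member $Y$ of the hierarchy that contains the whole path of such a channel. The channel is a concatenation of channels lying in children of $Y$. The first of these runs from $u$ to a door, the last from a door to $v$, and the others join two doors.

We first record the type of $P$, the hierarchy with the sets $P_X$, the doors of every region, and the positions of these doors in the left-to-right order of $P$. For every region $X$, we also record which channels in $X$ join two of its doors, or a point and one of its doors. By (\ref{total}), all this takes $O(n\log n)$ bits. By the previous paragraph, $G$ is then determined by the following data, for all regions $X$.

\begin{itemize}
\item[(a)] For each channel in $X$ joining two doors of $X$: which lines $uv$ clear it, where $u,v\in P_{X^+}$, $u$ is to the left of the channel, and $v$ is to its right.
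\item[(b)] For each channel in $X$ joining a point $u\in P_X$ and a door $b$ of $X$, in either direction: which lines $uv$ clear it, where $v\in P_{X^+}$ and $x(b)$ is between $x(u)$ and $x(v)$.
\end{itemize}

By Lemma~\ref{staircase}, applied to the floor and to the ceiling, each channel in (a) takes at most $2m_{X^+}$ bits. The root has at most $20h$ children with doors, and every region has at most 50 children. Thus (a) takes $O(hn+n\log n)$ bits.

\medskip
\noindent{\em Encoding} (b). It remains to show that $O(n\log n)$ bits suffice for (b). By symmetry, we consider only floors, and only channels that run from a point to a door. Write $(u,X,b)$ for the channel in $X$ from $u$ to the door $b$.

If $m_X=1$, we call this whole channel a {\em section} of $X$. Otherwise, let $Z$ be the child of $X$ containing $u$. The channel consists of a channel $(u,Z,a)$ followed, unless $a=b$, by the channel in $X$ from $a$ to $b$. In this case we call the latter a section of $X$. Each region has $O(1)$ sections. By induction, $(u,X,b)$ is a concatenation of sections of regions that contain $u$.

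For each of these sections, take the largest slope of a line from $u$ to a point of its floor lying to the right of $u$. The first section for which this slope is greatest is the {\em critical} section of $(u,X,b)$. A line through $u$ passes above the floor of the channel if and only if it passes above the floor of the critical section. If $m_X\ge2$, then the critical section of $(u,X,b)$ is either a section of $X$ or the critical section of $(u,Z,a)$. Hence all critical sections can be identified with $O(1)$ bits per channel, that is, with $O(n\log n)$ bits in total.

Let $\sigma$ be a section of a region $X_0$, and suppose that it is critical for some channel starting at $u$. By the above, the regions $X$ such that $\sigma$ is critical for some $(u,X,b)$ form an unbroken chain
\begin{equation}\label{chain}
X_0,\quad X_1=X_0^+,\quad\ldots,\quad X_j=X_{j-1}^+.
\end{equation}
Put $Y(u,\sigma)=X_j^+$. For every proper ancestor $Y$ of $X_0$, let $L$ be the set of points $u$ with $Y(u,\sigma)=Y$, and let $R$ be the set of points of $P_Y$ to the right of $\sigma$. We record which lines joining $L$ to $R$ pass above the floor of $\sigma$. Taken over all $\sigma$ and $Y$, these records contain the required information.

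Let $t=|L|$. By Lemma~\ref{staircase}, the record for $(\sigma,Y)$ has at most $\binom{m_Y}{t}$ possible values. The inequality $\binom mt\le(1+y)^my^{-t}\le e^{ym}y^{-t}$, with $y=(m_{X_0}/m_Y)^2$, gives
\begin{equation}\label{cost}
\ln\binom{m_Y}{t}\le\frac{m_{X_0}^2}{m_Y}+2t\ln\frac{m_Y}{m_{X_0}}.
\end{equation}
We add this up over all $\sigma$ and $Y$. The numbers $m_Y$ at least double along the ancestors of $X_0$, except possibly at the root. So for fixed $\sigma$ the first terms sum to at most $2m_{X_0}$, and by (\ref{total}) their total is $O(n\log n)$.

Share the second term equally among the $t$ points of $L$. The share of $u$ is the sum of $2\ln(m_{X^+}/m_X)$ over the regions $X$ in the chain (\ref{chain}). For fixed $u$, each region occurs in at most four such chains, because it has at most four doors. Therefore $u$ receives at most
$$8\sum_{X:\,u\in P_X}\ln\frac{m_{X^+}}{m_X}=8\ln n.$$
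Thus the sum of (\ref{cost}) is $O(n\log n)$, and the proof is complete.
\end{proof}

There are at least $2^{\lfloor n^2/4\rfloor}$ bipartite graphs on $n$ labeled vertices. Together with the upper bound from \cite{BCV}, this yields the following.

\begin{corollary}
The largest obstacle number of a bipartite graph on $n$ vertices is $\Theta(n)$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

The {\em drawing} of a graph on a point set $P$ is the union of $P$ and the segments representing the edges. The components of its complement are its {\em faces}. An edge {\em borders} an open set if a subsegment of positive length lies on the boundary of that set. Note that if an open convex set contains no vertex, then at most two edges at any given vertex border it. Indeed, the line of such an edge contains a side of the set.

We will see that, in any representation of a random graph with at most $2n$ obstacles, nearly every edge borders a convex face containing an obstacle. We begin with the geometric part of the proof, which shows that this requires many faces. It rests on the cutting lemma.

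\medskip
\noindent{\bf Theorem B.} [Chazelle, Friedman \cite{CF}] {\em Given $N$ lines and $1<r<N$, the plane can be subdivided into $O(r^2)$ possibly unbounded triangles, the interior of each of which meets at most $N/r$ of the lines.}
\medskip

The next lemma is an easy average-case relative of Matou\v sek's partition theorem \cite{M92}.

\begin{lemma}\label{tiles}
There is a constant $c$ with the following property. Let $r\ge2$, and let $W$ be a set of $m\ge m_0(r)$ points in general position. Then the plane can be partitioned into at most $cr^2$ convex sets, called {\em tiles}, each an intersection of at most $c$ open or closed half-planes, so that every tile contains at most $m/r^2$ points of $W$, and for at least half of the pairs $(u,v)\in W^2$ the segment $uv$ meets at most $cr$ tiles.
\end{lemma}

\begin{proof}
Apply Theorem B to the lines spanned by $W$. Cut the triangles by vertical segments into $O(r^2)$ convex polygons, each with at most $m/r^2$ points in its interior. The tiles are the interiors of the polygons, their corners, and the open pieces into which the corners divide the sides. Tiles of the last two kinds contain at most two points of $W$.

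Each open tile meets at most a $1/r$ fraction of the lines, so a line meets $O(r)$ open tiles on average. A segment that meets $j$ open tiles meets at most $2j+1$ tiles in all, unless it is collinear with a side. This exception concerns only $O(r^2)$ pairs. The lemma follows from Markov's inequality.
\end{proof}

Let $P$ be a set of $n$ points in general position. A subset of $P$ is {\em $k$-simple} if it is a Boolean combination of $k$ sets of the form $P\cap H$, where $H$ is a half-plane. A set $E$ of segments spanned by $P$ is {\em $(p,k,\delta)$-dense} if the following holds for every $W\subseteq P$ and every choice of $k$-simple sets $Q_u$, $u\in W$. If there are $N$ ordered pairs $(u,v)$ of distinct points of $W$ with $v\in Q_u$, then at least $pN-\delta n^2$ of them satisfy $uv\in E$.

\begin{lemma}\label{key}
For every $\varepsilon>0$ there are $k$ and $\delta>0$ such that the following holds for all sufficiently large $n$, all $0<p\le1$, and $\kappa\in\{1,2\}$. Let $E$ be a $(p,k,\delta)$-dense set of segments spanned by a set $P$ of $n$ points in general position. Let $\C$ be a finite family of nonempty planar sets, and let each $e\in E$ be assigned to a set $C_e\in\C$ that meets $e$. Suppose that
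\begin{itemize}
\item[(i)] for every $u\in P$ and $C\in\C$, at most $\kappa$ segments with endpoint $u$ are assigned to $C$;
\item[(ii)] for every convex set $K$, at most $\delta n^2$ segments $e\in E$ satisfy $e\subseteq K$ and $C_e\not\subseteq K$.
\end{itemize}
Then $|\C|\ge(4p-\varepsilon)n/\kappa$.
\end{lemma}

The proof gives large weights to short segments, as was done for points in convex position in \cite{DPT} and \cite{M09}. To make this work for an arbitrary point set, we first pass to a part of the plane in which $\C$ is distributed like $P$. Then we measure length by counting tiles.

\begin{proof}
We may assume that $|\C|\le4n$. Fix $s\in(1,2)$ with $2^s>4-\varepsilon/2$. The parameters $r,k,\eta,\delta$ will be chosen in this order, depending only on $\varepsilon$.

For a convex set $K$, let $n(K)=|P\cap K|$, let $h(K)$ be the number of members of $\C$ contained in $K$, and let $\rho(K)=h(K)/n(K)$. Start with $K$ equal to the whole plane. As long as there is a convex set $K'\subseteq K$ with
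$$h(K')<\rho(K)n(K')-\eta n(K),$$
replace $K$ by $K'$. At such a step, $n(K')>\eta n(K)/4$ and $\rho(K')<\rho(K)-\eta$. So the process stops after at most $4/\eta$ steps. For the final set $K$, put $W=P\cap K$, $m=|W|$, and $\rho=\rho(K)$. Then $\rho\le|\C|/n$, we have $m\ge\gamma n$ with $\gamma=(\eta/4)^{4/\eta}$, and
\begin{equation}\label{uniform}
h(K')\ge\rho\,n(K')-\eta m\qquad\mbox{for every convex }K'\subseteq K.
\end{equation}

Apply Lemma~\ref{tiles} to $W$. For any two points $y,z$ of the plane, let $d(y,z)$ be one less than the number of tiles meeting the closed segment $yz$. The tiles divide every segment into intervals, so
$$d(u,z)+d(z,v)=d(u,v)\qquad\mbox{whenever }z\in uv.$$
For fixed $u$, the set of points $z$ for which $uz$ meets a given tile is an intersection of a bounded number of half-planes. Hence we can choose $k=k(r)$ so that, for every $u$, all sets $\{v\in P:d(u,v)\le j\}$ are $k$-simple, and the plane can be partitioned into at most $k$ convex sets on each of which $d(u,\cdot)$ is constant.

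Define a decreasing function $g$ by $g(0)=8$ and $g(j)=j^{-s}$ for $j\ge1$. For nonnegative integers $a,b$ with $a+b\ge1$, we have
\begin{equation}\label{convex}
g(a)+g(b)\ge2^{s+1}g(a+b).
\end{equation}
This follows from the convexity of $j^{-s}$ if $a,b\ge1$, and from $2^{s+1}\le8$ otherwise. By Lemma~\ref{tiles},
\begin{equation}\label{mass}
S:=\sum_{(u,v)\in W^2}g(d(u,v))\ge\frac{m^2}{2(cr)^s}.
\end{equation}
Let $E'$ consist of the segments $e\in E$ with $e\subseteq K$ and $C_e\subseteq K$. Choose a point $z_e\in e\cap C_e$ for each of them. We estimate the following sum in two ways:
$$T=\sum_{e=uv\in E'}\bigl(g(d(u,z_e))+g(d(v,z_e))\bigr).$$

By (\ref{convex}), $T$ is at least $2^s$ times the sum of $g(d(u,v))$ over the ordered pairs with $uv\in E'$ and $d(u,v)\ge1$. Write $g(d)=\sum_{j\ge d}(g(j)-g(j+1))$; these differences are positive and add up to 8. Using the density of $E$ with $Q_u=\{v\in P:d(u,v)\le j\}$ for each $j$, we obtain
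$$\sum_{(u,v)\in W^2,\ uv\in E}g(d(u,v))\ge pS-8m-8\delta n^2.$$
By (ii), at most $2\delta n^2$ of these ordered pairs are not in $E'$. At most $m^2/r^2$ of them have $d(u,v)=0$. Since $m\ge r^2$ for large $n$, it follows that
\begin{equation}\label{lower}
T\ge2^s\left(pS-16m^2/r^2-24\delta n^2\right).
\end{equation}

For the upper bound, fix $u\in W$ and put $g_u(C)=\max_{z\in C}g(d(u,z))$. Partition $K$ into at most $k$ convex sets on which $d(u,\cdot)$ is constant, and apply (\ref{uniform}) to each of them. As $0\le8-g\le8$, we get
$$\sum_{C\in\C,\ C\subseteq K}\bigl(8-g_u(C)\bigr)\ge\rho\sum_{v\in W}\bigl(8-g(d(u,v))\bigr)-8k\eta m.$$
The left-hand sum has exactly $\rho m$ terms, so
$$\sum_{C\in\C,\ C\subseteq K}g_u(C)\le\rho\sum_{v\in W}g(d(u,v))+8k\eta m.$$
Summing over $u$ and using (i), we find that $T\le\kappa(\rho S+8k\eta m^2)$. Together with (\ref{mass}) and (\ref{lower}), this gives
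$$\kappa\rho\ge2^sp-2(cr)^s\left(\frac{64}{r^2}+16k\eta+\frac{96\delta}{\gamma^2}\right).$$
Since $s<2$, we can choose $r$, then $\eta$, and finally $\delta$ so that the subtracted term is less than $\varepsilon/2$. Hence $\kappa|\C|/n\ge\kappa\rho\ge4p-\varepsilon$.
\end{proof}

Now we turn to random graphs.

\begin{lemma}\label{random}
Fix $0<p<1$ and $k$. With probability tending to $1$, every drawing of $G=G(n,p)$ has the following properties.
\begin{itemize}
\item[(a)] Its edge set is $(p,k,n^{-2/5})$-dense.
\item[(b)] If $\F$ is a family of at most $2n$ faces and every non-edge meets a member of $\F$, then all but $O(n\log n)$ edges border a member of $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The type of $P$ determines the $O(n^2)$ subsets cut off by half-planes. So there are $2^{O(n\log n)}$ choices for the type, the set $W$, and the sets $Q_u$. For each choice, the number of ordered pairs that are edges is a sum of at most $n^2/2$ independent variables with values in $[0,2]$. By Hoeffding's inequality, it falls more than $n^{8/5}$ below its mean with probability at most $\exp(-n^{6/5})$. The union bound completes the argument.

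(b) Every face contains a cell of the arrangement of the lines spanned by $P$, and there are $O(n^4)$ such cells. Fix a type and at most $2n$ cells; this can be done in $2^{O(n\log n)}$ ways. For any graph $H$ on our vertex set, call a face of its drawing {\em marked} if it contains one of the chosen cells. Call $H$ {\em good} if each of its non-edges meets a marked face. Let $I(H)$ be the set of edges of $H$ that border no marked face. These notions depend only on $H$, the type, and the chosen cells.

Let $D(H)$ be the family of graphs obtained from $H$ by deleting a subset of $I(H)$. All members of $D(H)$ have the same marked faces, because the boundary of a face is covered by the vertices and the edges that border it. A good graph is determined by its marked faces, since its edges are exactly the segments that miss them. Thus the families $D(H)$ of different good graphs are disjoint. Moreover,
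$$\Prob[G\in D(H)]=\Prob[G=H]\sum_{J\subseteq I(H)}\left(\frac{1-p}{p}\right)^{|J|}=p^{-|I(H)|}\,\Prob[G=H].$$
It follows that $G$ is good and has $|I(G)|\ge j$ with probability at most $p^j$. Take $j$ to be a large constant times $n\log n$, and apply the union bound.
\end{proof}

To deal with faces that are not convex, we combine the sampling technique of Clarkson and Shor \cite{CS} with the following result.

\medskip
\noindent{\bf Theorem C.} [Arkin et al.\ \cite{A+}] {\em In a drawing of a graph with $n$ vertices, every face is bordered by $O(n\log n)$ edges.}

\begin{lemma}\label{nonconvex}
Fix $p>0$. If the edge set of a drawing with $n$ vertices is $(p,1,n^{-2/5})$-dense, then only $O(n^{9/5}\log n)$ edges border non-convex faces.
\end{lemma}

\begin{proof}
Call a vertex $v$ {\em pointed} if some closed half-plane $H_v$ with $v$ on its boundary contains no neighbor of $v$, and fix such a half-plane. From each pointed vertex, draw two vertical {\em walls}, one upward and one downward, until they hit the drawing or run off to infinity. The walls divide the faces into {\em pieces}. No piece has an angle larger than $\pi$, so all pieces are convex, and each is bordered by at most $n$ edges.

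Every piece of a non-convex face has a whole side of some wall on its boundary. Charge the piece to the vertex from which this wall starts. Each pointed vertex is charged for at most four pieces and lies in their closures. It suffices to count the edges that border charged pieces.

Put $t=n^{4/5}$. Apply the density assumption with $W=P$, taking $Q_v=P\cap H_v$ for pointed $v$ and $Q_v=\emptyset$ otherwise. None of the resulting pairs is an edge, so there are at most $n^{8/5}/p$ of them. Hence only $O(n^{4/5})$ pointed vertices have $|P\cap H_v|>t$, and their pieces are bordered by $O(n^{9/5})$ edges.

Now consider a piece $F$ charged to a vertex $v$ with $|P\cap H_v|\le t$. At most $2t$ edges with an endpoint in $H_v$ border $F$. Over all such pieces, this accounts for at most $8nt=O(n^{9/5})$ edges.

Each remaining edge $ab$ borders such a piece $F$ and has $a,b\notin H_v$. Select every vertex independently with probability $1/t$. With probability at least $t^{-2}(1-1/t)^t\ge1/(4t^2)$, both $a$ and $b$ are selected, but no point of $H_v$ is. In that event $v$, and therefore some point of $F$, lies outside the convex hull of the selected vertices. So $F$ is contained in the unbounded face of the drawing induced by these vertices, and $ab$ borders that face. By Theorem C, the expected number of edges bordering it is $O((n/t)\log n)$. Thus there are $O(tn\log n)$ remaining edges.
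\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ and $\delta$ be given by Lemma~\ref{key}, let $n$ be large, and suppose that $G$ has the properties in Lemma~\ref{random}. We may assume that $\obs(G)\le2n$. Take a representation of $G$ with $\obs(G)$ obstacles on a point set $P$. Each obstacle lies in a single face of the drawing. Let $\F$ be the family of these faces, and let $\C$ consist of the closures of its convex members.

Let $E$ be the set of edges that border a convex member of $\F$, and assign each of them to the closure of one such face. By Lemmas \ref{random} and \ref{nonconvex}, $E$ contains all but $o(n^2)$ edges of $G$. In particular, it is $(p,k,\delta)$-dense. Condition (i) of Lemma~\ref{key} holds with $\kappa=2$.

To verify (ii), we use an observation from \cite{MPP}: all obstacles that stick out of a convex set act on the vertices inside it like a single obstacle. Suppose that $K$ is convex, $e\subseteq K$, and $C_e\not\subseteq K$. Then the face whose closure is $C_e$ has a point outside the convex hull of $P\cap K$. So it is contained in the unbounded face of the drawing induced by $P\cap K$, and $e$ borders that face. By Theorem C, there are only $O(n\log n)\le\delta n^2$ such edges.

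Lemma~\ref{key} now gives
$$\obs(G)\ge|\C|\ge(4p-\varepsilon)n/2\ge(2p-\varepsilon)n.$$
The second assertion of the theorem follows by taking $p$ arbitrarily close to 1.
\end{proof}

\section{Proof of Theorem \ref{blocking}}

For point obstacles, Lemma~\ref{key} applies directly, and we gain a factor of two.

\begin{proof}[Proof of Theorem \ref{blocking}]
Let $P$ be a set of $n$ points in general position, and let $B$ be a finite set, disjoint from $P$, that meets every segment spanned by $P$. The set $E$ of all these segments is $(1,k,\delta)$-dense for all $k$ and $\delta$. Let $\C$ consist of the one-point subsets of $B$, and assign each segment to a point of $B$ on it. Two segments with a common endpoint have no other point in common, so condition (i) of Lemma~\ref{key} holds with $\kappa=1$. Condition (ii) holds because $C_e\subseteq e$. Hence $|B|\ge(4-\varepsilon)n$ for every $\varepsilon>0$ and all sufficiently large $n$.
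\end{proof}

The constant 4 in Lemma~\ref{key} cannot be improved. Perturb a $\sqrt n\times\sqrt n$ grid slightly into general position, and let $\C$ consist of small discs around the $(4-o(1))n$ midpoints of pairs of grid points. If each segment is assigned to the disc containing its midpoint, then the hypotheses hold with $p=\kappa=1$. Merging neighboring discs in pairs gives an example with $\kappa=2$. A superlinear bound in Theorem~\ref{main} or Theorem~\ref{blocking} would therefore have to use more about faces or blocking points than conditions (i) and (ii).

\end{document}
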